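\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fsl}{\mathfrak{sl}_2(\R)}

\title{Exact Rank Criteria, Commuting Lifts, and the Classification of Closure-Faithful Realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

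\begin{abstract}
A family of elementary procedures has an operational rank, and it also sweeps
out a leaf of states whose dimension can be measured. Tulupov and Tishin
proved that the two numbers agree for closure-faithful involutive
realizations. For the closure generated by the flows of the procedures, we
replace this sufficient condition by exact criteria and then determine all
realizations that satisfy it. Rank equality alone does not require
closure-faithfulness. If the closure is a matroid, rank equality forces
closure-faithfulness, and both are equivalent to a bracket condition on pairs.
The main result is a local classification for every rank and every matroid.
Each indecomposable realization of rank $r\ge3$ is either an Abelian quotient
of a product of three explicit kinds of block, or the space of $r+3$ points on
the projective line modulo M\"obius transformations. If the matroid is
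3-connected, then outside this last case the procedures move states along
pencils of lines in $\RP^r$, uniquely up to a projective transformation. The
proof constructs a canonical higher-dimensional system of commuting procedures
and identifies its gauge algebra. The classification extends Damiano's theorem
on webs of curves, which assumes general position. We also show that, for this
closure and at regular points, no reduction can have the correct operational
rank and a representable closure while failing to preserve dependencies.

\medskip\noindent
\textbf{Keywords:} compositional operational rank, closure-faithfulness,
matroids, webs of curves, Fisher information, dimensional reduction
\end{abstract}

\section{Introduction}

Counting the procedures available to an observer differs from counting the
directions in which those procedures move a state. Two flows may reach a
third direction through their commutator, and many distinct flows may be
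confined to one surface. An operational account of dimension must explain when
the two counts agree.

Tulupov and Tishin \cite{TT} gave a sufficient condition. They call a
realization by vector fields \emph{closure-faithful} if compositional
dependence among procedures matches linear dependence among the fields. Their
main theorem states that a closure-faithful, involutive realization of
constant rank has leaves whose dimension is the operational rank. Further
assumptions on the observer turn this number into a Fisher rank. Three
questions remain. The first is whether the conditions are necessary. The
second, posed in the conclusion of Ref.~\cite{TT}, is whether an admissible
reduction can have the correct count and still violate closure-faithfulness.
The third is which realizations satisfy the conditions.

We answer these questions for the closure generated by the flows themselves.
Rank equality holds exactly when some of the fields can be rescaled to a
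coordinate frame of the leaf. The full set of conditions of Ref.~\cite{TT}
holds exactly when
\begin{equation}
 [X_e,X_f]\in\spn\{X_e,X_f\}
 \qquad\text{for all elementary transitions } e,f.
 \label{eq:pair}
\end{equation}
For a matroidal closure the two criteria coincide
(Theorem~\ref{thm:bridge}). The second question therefore has a negative
answer in this setting.

Most of the work concerns the third question. When there are more procedures
than dimensions, Eq.~\eqref{eq:pair} is an overdetermined system whose form
depends on the matroid of linear dependencies. Theorem~\ref{thm:class} gives
all of its local smooth solutions, for every matroid. In the 3-connected case,
Corollary~\ref{cor:projective} shows that the solutions are pencils of lines
in a uniquely determined projective geometry, with one exception in each rank.

Two special cases were known. For pointwise independent fields,
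Eq.~\eqref{eq:pair} says that the fields commute after rescaling. Such families
are called quasi-rectifiable by Grundland and de Lucas \cite{GdL}; see also
Ref.~\cite{CG}. Their matroid is free. For line fields in general position,
Damiano \cite{Damiano} classified the quadrilateral webs, those in which any
$r+1$ of the foliations are equivalent to pencils of lines. Such a web
consists of pencils of lines or is the web of forgetful maps on the moduli
space $\mathcal M_{0,r+3}$. This extends Bol's theorem in the plane \cite{BB}
and a result of Blaschke in dimension three; Ref.~\cite{Pirio} gives a modern
account. The matroid there is uniform. Operational structures are often
neither free nor uniform, as the Poincar\'e generators of
Section~\ref{sec:rankfour} illustrate. To our knowledge the remaining matroids
have not been treated before. They admit further solutions, some of which
depend on arbitrary functions.

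The proof runs dimensional reduction backwards. A system of $m$ procedures of
rank $r$ is exhibited as the quotient of $m$ commuting procedures by a gauge
algebra of dimension $m-r$. The only obstruction is the curvature of triples
of coplanar directions, and the matroid determines where it can occur. Lie's
classification of vector fields on a line then fixes the gauge algebra.

\section{Operational closure generated by flows}
\label{sec:closure}

\subsection{The closure and its regular points}

All objects are $C^\infty$ and all statements are local. Let $E$ be a finite
set of elementary transitions, realized by vector fields $X_e$ on a manifold
of primary states. For $S\subseteq E$, let $V_S(q)$ be the span of the vectors
$X_e(q)$ with $e\in S$. Let $D_S(q)\supseteq V_S(q)$ be spanned by the values
at $q$ of these fields and of all their iterated brackets.

A point $o$ is \emph{regular} if all the dimensions $\dim V_S$ and $\dim D_S$
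are constant near $o$. These are finitely many bounded, lower semicontinuous,
integer-valued functions, so the regular points form an open dense set.

Reference~\cite{TT} works with an abstract closure and requires its
transitions to be physically identified with the fields. Necessity can be
discussed only after this identification has been made precise. We use the
following definition, which gives the same closure as Ref.~\cite{TT} in its
translation, $SU(2)$ and Heisenberg examples.

\paragraph{FC (flow closure).}
We write $e\in\cl_o(S)$ if the following holds for every neighborhood $\Omega$
of $o$. For all $q$ close enough to $o$ and all small enough $t$, the state
$\exp(tX_e)q$ can be reached from $q$ inside $\Omega$ by finitely many forward
or backward flows of the fields $X_f$, $f\in S$.

\begin{lemma}[Infinitesimal form of the closure]
\label{lem:closure}
At a regular point $o$, one has $e\in\cl_o(S)$ if and only if
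$D_{S\cup\{e\}}=D_S$ near $o$.
\end{lemma}

\begin{proof}
The distribution $D_S$ is involutive and has constant rank, so $o$ has
arbitrarily small Frobenius charts. Inside such a chart the flows from $S$
preserve each plaque. By the Chow--Rashevskii theorem \cite{Chow} they connect
any two points of a plaque. Hence $e\in\cl_o(S)$ exactly when $X_e$ is tangent
to the plaques near $o$.
\end{proof}

Thus $\cl=\cl_o$ is a closure operator, and it is constant near a regular
point.

\subsection{The three counts and the bridge conditions}

A set $I\subseteq E$ is \emph{operationally independent} if
$e\notin\cl(I\setminus\{e\})$ for all $e\in I$. Define
\begin{equation}
\begin{aligned}
 n&=\min\{|S|:\cl(S)=E\},\\
 r&=\max\{|I|: I\text{ is operationally independent}\},\\
 d&=\dim D_E .
\end{aligned}
\end{equation}
Here $n$ is the generator count, $r$ is the operational rank, and $d$ is the
dimension of the local leaf $L$ of states reachable from $o$. In this notation
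the relevant conditions of Ref.~\cite{TT} read as follows.
\begin{description}[itemsep=0pt]
\item[H.] $n=r$, with generators counted among the elementary transitions.
\item[B2-R.] $\cl$ is the closure of a matroid representable over $\R$.
\item[RB1, RB2.] $V_E$ has constant rank and is involutive.
\item[RB3.] For all $q$ near $o$, $e\in\cl(S)$ if and only if
$X_e(q)\in V_S(q)$.
\end{description}
The smooth bridge of Ref.~\cite{TT}, its Theorem T1b, deduces $r=d$ from B2-R
and RB1--RB3. Its additional condition RB4 asks that all data describe one
physical regime, and we take this for granted.

\section{Exact criteria for rank preservation}
\label{sec:bridge}

\subsection{The smooth bridge}

A family satisfying Eq.~\eqref{eq:pair} pointwise will be called
\emph{pairwise integrable}, following the usage of Ref.~\cite{HW}. We need the
following known fact \cite[Theorem 2.1]{GdL}.

\begin{lemma}[Rectification]
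\label{lem:rect}
If $Y_1,\ldots,Y_k$ is a pairwise integrable frame on a $k$-manifold, there
are local coordinates in which each $Y_i$ is a non-vanishing multiple of
$\partial/\partial u_i$.
\end{lemma}

\begin{proof}
The fields other than $Y_i$ span an involutive hyperplane field. Let $u_i$ be
a first integral of it with $du_i\ne0$. The matrix $(Y_iu_j)$ is diagonal and
invertible.
\end{proof}

\begin{theorem}[S1: exact smooth bridge]
\label{thm:bridge}
At a regular point, the following statements hold for the flow closure.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $n\le r\le\dim V_E\le d$.
\item $r=d$ if and only if some $d$ of the fields are linearly independent and
pairwise integrable.
\item The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item RB1--RB3 hold;
\item $r=d$ and B2-R holds;
\item $r=d$ and $\cl$ is the closure of a matroid;
\item $r=d$ and H holds;
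\item the whole family is pairwise integrable.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
(i) A generating set of least size is operationally independent, so $n\le r$.
If the fields of $I$ are linearly dependent at $o$, then
$V_{I\setminus\{e\}}(o)=V_I(o)$ for some $e\in I$. By regularity this equality
holds near $o$. Then $X_e$ is a section of $D_{I\setminus\{e\}}$, and $I$ is
operationally dependent. Hence $r\le\dim V_E$. The last inequality is clear.

(ii) Let $I$ be operationally independent with $|I|=d$. Its fields are linearly
independent, so $V_I=D_E$. For $g\in I$, the distribution
$D_{I\setminus\{g\}}$ is a proper subdistribution of $D_E$ containing
$V_{I\setminus\{g\}}$. The two are therefore equal, and
$V_{I\setminus\{g\}}$ is involutive. For $e,f\in I$, the distribution
$V_{\{e,f\}}$ is the intersection of $D_E$ with the $V_{I\setminus\{g\}}$ for
$g\ne e,f$, so it is involutive too. Conversely, if the fields of $I$ are
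linearly independent and pairwise integrable, then $D_S=V_S$ for all
$S\subseteq I$. By Lemma~\ref{lem:closure}, $I$ is operationally independent.

(iii) Under (a), $\cl$ is the linear closure of vectors spanning $V_E=D_E$,
which gives (b) and then (c). In a matroid both $n$ and $r$ equal the size of
a basis, so (c) implies (d).

Assume (d). Then $n=\dim V_E=d$. Every set $I$ whose fields form a basis of
$V_E$ is a generating set of least size, hence operationally independent. By
the proof of (ii) it is pairwise integrable. Every linearly independent pair
lies in such a set. A dependent pair spans a distribution of constant rank at
most one, which is involutive. This proves (e).

Finally, (e) gives $D_S=V_S$ for every $S$. Lemma~\ref{lem:closure} and
regularity then give (a).
\end{proof}

Thus constant rank, involutivity and closure-faithfulness can be tested
together on pairs of transitions. The test of Ref.~\cite{TT} uses subsets of
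up to $r+1$ elements.

\begin{remark}[Criterion (ii) is strictly weaker]
On $\R^4$ take $\partial_x,\partial_y,\partial_z,\partial_w$ and
$\partial_x+y\partial_z$, near a point with $y\ne0$. The first four fields give
$r=d=4$. The fields $\partial_y$ and $\partial_x+y\partial_z$ generate
$\partial_z$, so $n=3$. Rank equality holds although H, B2-R and RB3 all fail.
\end{remark}

\begin{remark}[Regularity under the earlier hypotheses]
Suppose RB1--RB3 hold throughout an open set on which the flow closure is
constant. Then each $V_S$ has constant rank. Equation~\eqref{eq:pair} holds at
regular points, and hence everywhere by continuity. So $D_S=V_S$, and every
point of the open set is regular.
\end{remark}

\subsection{The Fisher realization}

Primary states are classes of indistinguishable preparations, so distinct
states are separated by some protocol. This already gives local resolution and
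locally constant support at generic points. The argument is the standard one
for nonlinear observability \cite{HK}.

\begin{corollary}[Exact Fisher bridge]
\label{cor:fisher}
Let $L$ be the local leaf through a regular point. Suppose the admissible
protocols have finitely many outcomes, have smooth outcome probabilities, and
separate the points of $L$. At every point of an open dense subset of $L$,
there are at most $d$ protocols with locally constant supports whose Fisher
matrices on $L$ have a sum $F$ of rank $d$. Hence $\rank F=r$ if and only if
criterion \textup{(ii)} of Theorem~\ref{thm:bridge} holds. Under H or B2-R,
\begin{equation}
 \rank F=r\quad\Longleftrightarrow\quad\text{RB1--RB3}.
\end{equation}
\end{corollary}

\begin{proof}
The span of the differentials of all outcome probabilities has locally constant
dimension $k$ on an open dense set. Near a point of this set choose $k$
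probabilities with independent differentials. Every outcome probability is
constant on their connected joint level sets, so separation forces $k=d$.

The chosen probabilities belong to at most $d$ protocols. The supports of these
protocols are locally constant away from the boundaries of finitely many open
sets $\{p_i>0\}$, and these boundaries are nowhere dense. Off them,
$F=\sum_{p_i>0}p_i^{-1}dp_i\otimes dp_i$ has kernel $\bigcap_i\Ker dp_i=0$.
\end{proof}

\section{Closure-faithful realizations and their models}
\label{sec:models}

\subsection{Faithful systems}

Equation~\eqref{eq:pair} is unchanged when a field is multiplied by a
non-vanishing function, so it concerns only directions. We restrict to one
leaf and discard zero fields and repeated directions. By
Theorem~\ref{thm:bridge}, the realizations satisfying RB1--RB3 are then the
following objects.

\begin{definition}[Faithful system]
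A faithful system of rank $r$ is a germ $(L,o)$ of an $r$-manifold with line
fields $\ell_e=\R X_e$, $e\in E$, such that:
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item the lines $\ell_e(o)$ are distinct and span $T_oL$;
\item their matroid $M$ of linear dependencies is constant near $o$;
\item every plane field $\ell_e\oplus\ell_f$ is integrable.
\end{enumerate}
An \emph{equivalence} is a germ of a diffeomorphism that matches line fields
with equal labels. We put $m=|E|$.
\end{definition}

We use standard matroid terminology \cite{Oxley}. Write $\rk S=\dim V_S$ and
\begin{equation}
 \lambda(S)=\rk S+\rk(E\setminus S)-r=\dim(V_S\cap V_{E\setminus S}).
\end{equation}
The matroid is \emph{connected} if $\lambda(S)\ge1$ for every non-empty proper
subset $S$. It is \emph{3-connected} if, in addition, $\lambda(S)\ge2$ whenever
$S$ and $E\setminus S$ both have at least two elements. A \emph{triangle} is a
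three-element set of rank two. A \emph{cocircuit} is the complement of a closed
set of rank $r-1$. We call a cocircuit \emph{planar} if it has rank two and at
least three elements.

\subsection{Models obtained by reduction}

\begin{lemma}[Descent]
\label{lem:descent}
Let $\pi$ be a submersion whose differential maps line fields
$\tilde\ell_e,\tilde\ell_f$ onto independent line fields $\ell_e,\ell_f$ on its
image. If $\tilde\ell_e\oplus\tilde\ell_f$ is integrable, so is
$\ell_e\oplus\ell_f$.
\end{lemma}

\begin{proof}
Generators of $\ell_e$ and $\ell_f$ have unique lifts to $\tilde\ell_e$ and
$\tilde\ell_f$. The bracket of the lifts lies in
$\tilde\ell_e\oplus\tilde\ell_f$ and projects to the bracket of the generators.
\end{proof}

Line fields descend in this way when the fibers of $\pi$ are the orbits of a
Lie algebra of vector fields that preserves each of them. We use two such
constructions.

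\paragraph{Block models.}
A \emph{block} is one of the following spaces, equipped with line fields and a
vector field $Z$ that preserves each of them.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
\hline
Block & Space & Line fields & $Z$\\
\hline
linear & $\R$ & $\partial_t$ & $\partial_t$\\
conical & a vector space $U$ & constant fields spanning $U$ & Euler field\\
planar & $\R^2$ & $\partial_y+a_i(y)\partial_x$, $a_i$ arbitrary & $\partial_x$\\
\hline
\end{tabular}
\end{center}
The Euler field is the generator of dilations about the origin. Take blocks
$Q_1,\ldots,Q_k$ and a linear subspace $\ft\subseteq\spn_\R\{Z_1,\ldots,Z_k\}$.
Choose a point of the product at which no non-zero element of $\ft$ vanishes.
The \emph{block model} is the local orbit space
\begin{equation}
 (Q_1\times\cdots\times Q_k)/\ft
 \label{eq:block}
\end{equation}
with the images of all the line fields.

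\paragraph{The M\"obius model.}
Take $\R^{r+3}$ near a point with pairwise distinct coordinates $t_e$. Divide
by the algebra $\fsl$ spanned by
\begin{equation}
 \sum_e\partial_e,\qquad \sum_e t_e\partial_e,\qquad \sum_e t_e^2\partial_e,
 \label{eq:mobius}
\end{equation}
where $\partial_e=\partial/\partial t_e$. The line fields are the images of the
$\partial_e$. This is the web of forgetful maps on $\mathcal M_{0,r+3}$
\cite{Damiano,Pirio}. Its states are configurations of $r+3$ points on a
projective line, and each procedure moves one point.

\subsection{The classification}

\begin{theorem}[S2: classification of faithful systems]
\label{thm:class}
Every faithful system is equivalent to a product of faithful systems, one for
each connected component of its matroid. A factor of rank one is a line, and a
factor of rank two is a family of pairwise transverse line fields on a surface.
A factor of rank at least three is equivalent to
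\begin{enumerate}[label=\textup{(\Alph*)},itemsep=0pt]
\item a block model whose planar blocks correspond exactly to the planar
cocircuits of that component, or
\item a M\"obius model.
\end{enumerate}
Conversely, any product of lines, surfaces with line fields, block models and
M\"obius models is a faithful system near every point where its directions are
non-zero, distinct and spanning and its matroid is locally constant.
\end{theorem}

No restriction is possible in rank two, since Eq.~\eqref{eq:pair} is automatic
on a surface. In higher rank, connectivity gives a much sharper statement.
Call a faithful system a \emph{pencil system} if $L$ is open in $\RP^r$ and
each $\ell_e$ is tangent to the straight lines through a fixed point $p_e$.

\begin{corollary}[Projective rigidity]
\label{cor:projective}
A faithful system with a 3-connected matroid of rank $r\ge3$ is equivalent to a
pencil system or to a M\"obius model, and not to both. The second case requires
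$M=U_{r,r+3}$. Every equivalence between two pencil systems with such a matroid
is a projective transformation. Hence the projective class of the configuration
$(o;(p_e)_{e\in E})$ is a complete invariant in the first case.
\end{corollary}

The next two sections prove these statements.

\section{The commuting lift and its gauge algebra}
\label{sec:lift}

\subsection{Existence and uniqueness}

A vector field on $\R^E$ is \emph{separated} if it has the form
$\sum_eZ^e(t_e)\partial_e$. A map is separated if it has the form
$(t_e)\mapsto(\Phi_e(t_e))$. Locally, these are exactly the fields and the
diffeomorphisms that preserve every coordinate direction.

\begin{definition}[Commuting lift]
A commuting lift of a faithful system is a germ of a submersion $\pi$ from
$\R^E$ to $(L,o)$ with $d\pi(\R\partial_e)=\ell_e$, together with a Lie algebra
$\fg$ of separated fields. The algebra has dimension $m-r$, and its values span
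$\Ker d\pi$ at each point. We call $\fg$ the \emph{gauge algebra}.
\end{definition}

A triangle is \emph{flat} if its three line fields have commuting generators
near $o$.

\begin{theorem}[S3: canonical commuting lift]
\label{thm:lift}
A faithful system all of whose triangles are flat has a commuting lift. If
$(\pi,\fg)$ and $(\pi',\fg')$ are commuting lifts of one faithful system, there
is a separated diffeomorphism germ $\Phi$ with $\pi'\circ\Phi=\pi$ and
$\Phi_*\fg=\fg'$.
\end{theorem}

\begin{proof}
\emph{A bracket on formal combinations.}
For $e\ne f$ there are unique smooth functions with
$[X_e,X_f]=c_{ef}X_f-c_{fe}X_e$. Let $A=\bigoplus_e\ell_e$ be the external
direct sum, a vector bundle of rank $m$. Let $\xi_e$ denote $X_e$ regarded as a
section of the summand $\ell_e$. Define $\rho:A\to TL$ by $\rho(\xi_e)=X_e$,
and define a skew-symmetric bracket on sections of $A$ by
\begin{equation}
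 [\xi_e,\xi_f]=c_{ef}\xi_f-c_{fe}\xi_e,
 \qquad
 [\xi,\varphi\eta]=\varphi[\xi,\eta]+(\rho(\xi)\varphi)\,\eta .
 \label{eq:algebroid}
\end{equation}
Then $\rho[\xi,\eta]=[\rho\xi,\rho\eta]$. Since $\rho$ is injective on the sum
of any two summands, the bracket does not depend on the choice of generators.

Because $\rho$ preserves brackets, the Jacobiator
\[
 J(\xi,\eta,\zeta)=[\xi,[\eta,\zeta]]+[\eta,[\zeta,\xi]]+[\zeta,[\xi,\eta]]
\]
is alternating, is linear over functions, and takes values in $K=\Ker\rho$. For
distinct $e,f,g$, the section $J(\xi_e,\xi_f,\xi_g)$ lies in the span of
$\xi_e,\xi_f,\xi_g$. If $\{e,f,g\}$ is independent, this span meets $K$ only in
zero. If it is a triangle, we may use commuting generators, for which all three
brackets vanish. Thus $J=0$, and $A$ is a transitive Lie algebroid.

\emph{Integration.}
Such algebroids are locally trivial \cite{Mackenzie}, and here this can be seen
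directly. Choose a basis $B$ of $M$. By Lemma~\ref{lem:rect} we may take
$X_b=\partial/\partial u_b$ for $b\in B$, so that the $\xi_b$ commute. The
formula $\nabla_{X_b}\kappa=[\xi_b,\kappa]$ defines a connection on $K$. By the
Jacobi identity it is flat, and its parallel sections form a Lie algebra
$\mathfrak k$ of dimension $m-r$.

Let $G$ be a Lie group with Lie algebra $\mathfrak k$, and let
$\pi:L\times G\to L$ be the projection. Send $\xi_b$ to $\partial/\partial u_b$
and each element of $\mathfrak k$ to its left-invariant field on $G$. Extend
this assignment linearly over functions on $L$. It preserves the brackets of a
frame of $A$, and the image of $\xi$ projects to $\rho(\xi)$. By the Leibniz
rule it preserves all brackets.

The images $\tilde X_e$ of the $\xi_e$ are therefore a pairwise integrable
frame of $L\times G$. Lemma~\ref{lem:rect} provides coordinates $t_e$ with
$\tilde X_e$ proportional to $\partial_e$. The right-invariant fields of $G$
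span $\Ker d\pi$ and commute with every $\tilde X_e$. They are thus separated,
and they form the required algebra $\fg$.

\emph{Uniqueness.}
In any commuting lift, let $\tilde X_e$ be the multiple of $\partial_e$ that
projects to $X_e$. The bracket $[\tilde X_e,\tilde X_f]$ lies in
$\spn\{\partial_e,\partial_f\}$, so its coefficients are the pullbacks of
$c_{ef}$ and $-c_{fe}$. Given two lifts, the fields $(\tilde X_e,\tilde X'_e)$
therefore span an involutive distribution of rank $m$ on their fiber product
over $L$. Its leaf through the pair of base points is the graph of a
diffeomorphism germ $\Phi$ with $\pi'\circ\Phi=\pi$ and
$\Phi_*\tilde X_e=\tilde X'_e$. In particular $\Phi$ is separated.

For $Z\in\fg$, the bracket $[Z,\tilde X_e]$ is vertical and proportional to
$\partial_e$, hence zero. A field that commutes with a frame is determined by
its value at one point. So $\fg$ is the space of all vertical fields commuting
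with the $\tilde X_e$, and $\Phi_*\fg=\fg'$.
\end{proof}

\subsection{Normal form of the gauge algebra}

We use Lie's classification on the line \cite[Chapter 2]{Olver}. If a
finite-dimensional Lie algebra of vector fields on a line contains a field that
does not vanish at a given point, then in a suitable local coordinate it is
\begin{equation}
 \spn\{\partial_t\},\qquad
 \spn\{\partial_t,t\partial_t\},\qquad\text{or}\qquad
 \spn\{\partial_t,t\partial_t,t^2\partial_t\}.
 \label{eq:lie}
\end{equation}
This applies to smooth fields. Once the non-vanishing field is written as
$\partial_t$, all coefficients solve linear equations with constant
coefficients and are analytic.

\begin{proposition}[Gauge dichotomy]
\label{prop:gauge}
Let a faithful system with connected matroid and $m\ge2$ have a commuting lift.
If $\fg$ is not solvable, the system is a M\"obius model and $M=U_{r,r+3}$. If
$\fg$ is solvable, the system is a block model with only linear and conical
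blocks. In that case the linear blocks are the coordinates on which $\fg$ acts
through a one-dimensional algebra, each conical block has at least three line
fields, and $\ft$ acts non-trivially on every block.
\end{proposition}

\begin{proof}
At each point, the values of $\fg$ are the linear relations among the vectors
$d\pi(\partial_e)$. Since $M$ is connected, every $e$ occurs in some relation.
The projection $\fg_e$ of $\fg$ to the coordinate $t_e$ is therefore one of the
algebras \eqref{eq:lie}.

\emph{The non-solvable case.}
Take a Levi decomposition
$\fg=\mathfrak r+\mathfrak s_1+\cdots+\mathfrak s_k$, with radical
$\mathfrak r$ and commuting simple factors $\mathfrak s_j$. Let $E_1$ be the
non-empty set of $e$ for which $\mathfrak s_1$ has non-zero image in $\fg_e$.
For $e\in E_1$ this image is simple. Hence $\fg_e\cong\fsl$, and
$\mathfrak s_1\to\fg_e$ is an isomorphism. The image of $\mathfrak r$ is then a
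solvable ideal and the images of the other $\mathfrak s_j$ are central, so all
of them vanish.

The space of relations is thus a direct sum of a part supported on $E_1$ and a
part supported on its complement. This means $\lambda(E_1)=0$, so $E_1=E$ and
$\fg=\mathfrak s_1$. In particular $m=r+3$. Every automorphism of $\fsl$ is
induced by a real M\"obius transformation. After M\"obius changes of the $t_e$,
the action is therefore the diagonal one \eqref{eq:mobius}. One further common
M\"obius change keeps the base point finite.

The relations are now the vectors $(P(t_e))_{e\in E}$, with $P$ a polynomial of
degree at most two. So $E\setminus\{e,f,g\}$ is a basis exactly when
$t_e,t_f,t_g$ are distinct. This holds at generic points, and the matroid is
constant. Hence $M=U_{r,r+3}$, and the coordinates of the base point are
pairwise distinct.

\emph{The solvable case.}
Each $\fg_e$ has dimension one or two, so $Z^e=\chi_e(Z)t_e+b_e(Z)$ for linear
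forms $\chi_e,b_e$ on $\fg$. Here $\chi_e=0$ exactly when $\dim\fg_e=1$. Put
$E_\chi=\{e:\chi_e=\chi\}$.

Choose $Z_0\in\fg$ on which the distinct non-zero forms $\chi_e$ take distinct
non-zero values. For each $e$ with $\chi_e\ne0$, translate $t_e$ so that
$b_e(Z_0)=0$. Then $\operatorname{ad}Z_0$ is diagonal on $\bigoplus_e\fg_e$. It
has eigenvalue $-\chi_e(Z_0)$ on $\partial_e$, and eigenvalue zero on those
$t_e\partial_e$ that occur. Its invariant subspace $\fg$ splits into
eigenspaces:
\begin{equation}
 \fg=\ft\oplus\bigoplus_{\chi\ne0}W_\chi .
\end{equation}
Here $W_\chi$ consists of constant fields on $\R^{E_\chi}$. An element
$Z\in\ft$ acts on $\R^{E_\chi}$, for $\chi\ne0$, as $\chi(Z)$ times the Euler
field, and it acts on $\R^{E_0}$ by translations.

The map $\pi$ factors through $\R^{E_0}\times\prod_{\chi\ne0}U_\chi$, where
$U_\chi=\R^{E_\chi}/W_\chi$. The fields $\partial_e$ descend to constant fields
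there, and Euler fields descend to Euler fields. The remaining quotient is by
$\ft$, whose non-zero elements do not vanish at the base point because
$\dim\fg=\dim\Ker d\pi$. This is a block model, and $\ft$ acts non-trivially on
each block. Finally, $\dim\fg_e=2$ for $e\in E_\chi$ forces $W_\chi\ne0$. A
non-zero relation among distinct lines involves at least three of them, so
$|E_\chi|\ge3$.
\end{proof}

\section{Proof of the classification}
\label{sec:proof}

\subsection{Where a triangle can be curved}

\begin{proposition}[Flatness from dependency relations]
\label{prop:flat}
Let $M$ be connected of rank $r\ge3$. Every triangle that is not contained in a
planar cocircuit is flat.
\end{proposition}

\begin{proof}
Let $T$ be the triangle and $\Lambda=\cl(T)$. Connectivity gives
$\rk(E\setminus\Lambda)\ge r-1$. If equality holds, the complement of
$\cl(E\setminus\Lambda)$ is a cocircuit inside $\Lambda$. By hypothesis it does
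not contain $T$, so we can choose $e\in T\cap\cl(E\setminus\Lambda)$. If
$\rk(E\setminus\Lambda)=r$, choose any $e\in T$.

Take a basis $e,f,h_1,\ldots,h_{r-2}$ of $M$ with $f\in T$. Let
$(x,y,z_1,\ldots,z_{r-2})$ be the corresponding coordinates from
Lemma~\ref{lem:rect}, centered at $o$. For $h\notin\Lambda$ write
\[
 X_h=Y_h+\sum_i\gamma_{hi}\,\partial_{z_i},
 \qquad Y_h\in\spn\{\partial_x,\partial_y\},
\]
and rescale so that one of the $\gamma_{hi}$ is identically one. For
$g\in\Lambda$, the bracket $[X_h,X_g]$ has no component along that
$\partial_{z_i}$. It also lies in $\ell_h\oplus\ell_g$. Hence
\begin{equation}
 [X_h,X_g]\in\ell_g .
 \label{eq:preserve}
\end{equation}
Taking $h=h_i$ shows that $\ell_g$ is independent of $z$, so we may choose
$X_g$ independent of $z$. The $(x,y)$-part of Eq.~\eqref{eq:preserve} then
reads $[Y_h,X_g]\in\ell_g$. On the plane $z=0$, each $Y_h$ is thus an
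infinitesimal symmetry of the three line fields of $T$.

The vectors $Y_h(o)$ span a space of dimension $\rk(E\setminus\Lambda)-(r-2)$.
If this dimension is two, there are two symmetries independent at $o$. If it is
one, our choice of $e$ gives
$V_{E\setminus\Lambda}=\spn\{\partial_x,\partial_{z_1},\ldots,\partial_{z_{r-2}}\}$
near $o$. There is then a non-vanishing symmetry tangent to $\ell_e$. In both
cases Lemma~\ref{lem:planar} of Appendix~\ref{app:planar} gives commuting
generators on $z=0$. Extended independently of $z$, they show that $T$ is flat.
\end{proof}

\subsection{Removing and restoring the planar cocircuits}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
\emph{The converse.}
In a product, generators from different factors can be chosen to commute. Two
independent line fields of one block are either constant or span the tangent
plane of that block. The coordinate fields of $\R^{r+3}$ commute. The converse
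now follows from Lemma~\ref{lem:descent}.

\emph{Products.}
Suppose $E=E_1\sqcup E_2$ with $\lambda(E_1)=0$. Rectify a basis $B_1\cup B_2$
with $B_i\subseteq E_i$. For $e\in E_1$ and $b\in B_2$, the bracket
$[\partial_{u_b},X_e]$ lies both in $V_{E_1}$ and in $\ell_b\oplus\ell_e$, hence
in $\ell_e$. So $\ell_e$ depends only on the coordinates indexed by $B_1$. The
same holds with the two parts exchanged, and the system is a product. From now
on $M$ is connected and $r\ge3$.

\emph{Planar cocircuits are isolated from each other.}
Let $C$ be a planar cocircuit and $\Lambda=\cl(C)$. Connectivity gives
$\rk(E\setminus\Lambda)\ge r-1$, so
\begin{equation}
 E\setminus C=\cl(E\setminus\Lambda).
 \label{eq:hyperplane}
\end{equation}
Thus $\Lambda$ determines $C$. Suppose a planar cocircuit $C'$ meets $\Lambda$.
The closed set $E\setminus C'$ then contains at most one element of $\Lambda$,
so $C'$ contains at least two. Hence $\cl(C')=\Lambda$ and $C'=C$. Every other
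planar cocircuit is therefore disjoint from $\Lambda$.

\emph{The reduced family.}
Form $E^\circ\subseteq E$ by deleting all but two elements from each planar
cocircuit. Each deleted element lies in the closure of its retained pair. So
$E^\circ$ has rank $r$. By Eq.~\eqref{eq:hyperplane} and the disjointness just
proved,
\begin{equation}
 V_{E^\circ\setminus\Lambda}=V_{E\setminus C}
 \label{eq:span}
\end{equation}
for every planar cocircuit $C$. Each retained pair is therefore a cocircuit of
the restricted matroid $M^\circ$, and so lies in one component of $M^\circ$. A
direct-sum decomposition of $M^\circ$ would extend to $M$ by placing each
deleted element with its pair. Hence $M^\circ$ is connected.

No triangle in $E^\circ$ lies in a planar cocircuit of $M$. By
Proposition~\ref{prop:flat} and Theorem~\ref{thm:lift}, the family indexed by
$E^\circ$ has a commuting lift $(\pi,\fg)$. Apply Proposition~\ref{prop:gauge}
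to it. In the M\"obius case all cocircuits of $M^\circ=U_{r,r+3}$ have four
elements. There are then no retained pairs, so $E^\circ=E$ and we obtain (B).
Otherwise the reduced family is a block model, and it remains to restore the
deleted elements.

\emph{Restoring a planar cocircuit.}
Let $\{e,f\}$ be the pair retained from $C$, and let $\theta$ be a one-form
with kernel $V_{E\setminus C}$. Then $\pi^*\theta=\theta_e\,dt_e+\theta_f\,dt_f$
with $\theta_e,\theta_f$ nowhere zero. This form annihilates $\fg$, so
\[
 Z^f(t_f)=\mu\,Z^e(t_e)\qquad\text{for all }Z\in\fg,
\]
with one non-vanishing function $\mu$. Choose an element of $\fg$ with
$Z^e\ne0$ at the base point. Reparametrize $t_e$ and $t_f$ so that both of its
components equal one. Then $\mu=1$, and $Z^e(t_e)=Z^f(t_f)$ for every
$Z\in\fg$. Both sides must be constant.

Thus $e$ and $f$ are linear blocks. In the coordinates $x=t_f$ and $y=t_e-t_f$,
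the algebra $\fg$ acts on their product by constant multiples of $\partial_x$.
The function $y$ and the fields $\partial_x,\partial_y$ are invariant under
$\fg$. They descend to $L$, where we keep the same symbols. There
$\Ker dy=V_{E\setminus C}$ and $V_\Lambda=\spn\{\partial_x,\partial_y\}$. Each
$g\in C$ has a generator
\[
 X_g=\partial_y+a_g\,\partial_x
\]
for some function $a_g$ on $L$.

Let $h\in E^\circ\setminus\Lambda$. In the lift, $\partial_x$ and $\partial_y$
preserve the direction $\partial_h$, so on $L$ they preserve $\ell_h$. Hence
\[
 [X_h,X_g]\equiv(X_ha_g)\,\partial_x\pmod{\ell_h}.
\]
The fields $\partial_x,X_g,X_h$ are independent, so Eq.~\eqref{eq:pair} gives
$X_ha_g=0$. By Eq.~\eqref{eq:span} these $X_h$ span $\Ker dy$. Therefore
$a_g=a_g(y)$.

The two linear blocks $e,f$ thus merge into one planar block carrying all of
$C$, on which $\ft$ acts by multiples of $\partial_x$. Doing this for each
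planar cocircuit gives (A).
\end{proof}

\subsection{The 3-connected case}
\label{sec:threeconn}

We first record the commuting lift of a pencil system with vertices
$p_e=[v_e]$. If the vertices lie in a hyperplane, send it to infinity. The line
fields are then constant, the lift is an affine map $\R^E\to\R^r$, and $\fg=W$
is the Abelian algebra of translations along its fibers. If the $v_e$ span
$\R^{r+1}$, the lift is
\begin{equation}
 \pi(t)=\Bigl[\sum_et_ev_e\Bigr],
 \qquad
 \fg=W\oplus\R\mathcal E,
 \label{eq:pencillift}
\end{equation}
where $\mathcal E=\sum_et_e\partial_e$ and $W$ is the space of relations among
the $v_e$. In this case $[\fg,\fg]=W$ has dimension $m-r-1$.

\begin{proof}[Proof of Corollary~\ref{cor:projective}]
A planar cocircuit $C$ would have $\lambda(C)=1$ and
$|E\setminus C|\ge r-1\ge2$. So there are none, and all triangles are flat. The
system has a commuting lift, and Proposition~\ref{prop:gauge} applies.

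Suppose $\fg$ is solvable. If there is no conical block, the line fields are
constant and form pencils with vertices at infinity. Otherwise let $S$ label
the line fields of a conical block $U$, with Euler field $Z$. If a tangent
vector of $U$ has the same image in $TL$ as a vector tangent to the other
blocks, their difference is a value of $\ft$. The first vector is then a
multiple of $Z$. Hence $\lambda(S)\le1$. Since $|S|\ge3$, 3-connectivity gives
$|E\setminus S|\le1$.

If $S=E$, then $\ft=\R Z$ and $L$ is open in $\mathbb P(U)$. Otherwise there is
one further, linear block. Its direction survives in the quotient, so
$\partial_t\notin\ft$. Thus $\ft$ is spanned by $Z+c\,\partial_t$ with $c\ne0$.
In the coordinate $\exp(t/c)$ this is the Euler field of $U\oplus\R$, and $L$
is open in $\mathbb P(U\oplus\R)$. In both cases a constant direction $v$
descends to the pencil through $[v]$.

Pencil systems have solvable gauge algebras. By the uniqueness in
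Theorem~\ref{thm:lift}, none is equivalent to a M\"obius model.

Now let $\phi$ be an equivalence of pencil systems. It lifts to a separated map
$\Phi$ with $\Phi_*\fg=\fg'$. A connected matroid with $m=r+1$ is a circuit,
which is not 3-connected for $r\ge3$. So $m\ge r+2$, and the algebra in
Eq.~\eqref{eq:pencillift} is non-Abelian. The two systems are therefore of the
same kind, and $\Phi_*W=W'$. It follows that $\Phi_e$ is affine for every $e$
in the support of $W$, and that $W'$ has the same support. In the Abelian case
this support is all of $E$, so $\phi$ is affine.

In the other case, $\mathcal E$ acts on $W$ as $-1$, so
$\Phi_*\mathcal E\in\mathcal E+W'$. For $e$ outside the support of $W$ this
gives $t\,d\Phi_e/dt=\Phi_e$, so $\Phi_e$ is linear. Thus $\Phi(t)=\Delta t+c$
with $\Delta$ diagonal and $\Delta W=W'$. Since
$\Phi_*\mathcal E=\mathcal E-c$, we have $c\in W'$. Hence $\Phi$ induces a
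linear isomorphism $\R^E/W\to\R^E/W'$, and $\phi$ is its projectivization.
\end{proof}

\section{Consequences for dimensional reduction}

\subsection{A correct operational rank forces dependency preservation}

\begin{corollary}[No discriminating reduction]
\label{cor:noexample}
Let a reduction produce a primary manifold of dimension $k$ with elementary
fields $X_e$. Suppose that at a regular point the flow closure has operational
rank $k$ and satisfies H or B2-R. Then RB1--RB3 hold near that point.
\end{corollary}

\begin{proof}
We have $k=r\le d\le k$, so Theorem~\ref{thm:bridge}(iii) applies.
\end{proof}

This is consistent with the unfaithful rank-four quotient of Ref.~\cite{TT}.
There the closure $U_{4,5}$ is prescribed separately, while two transitions are
sent to the same vector. Transitions with the same field are dependent under
FC, so that prescribed closure is not the one generated by the flows.

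\begin{corollary}[General descent]
Let the microscopic fields satisfy RB1--RB3 near a regular point $q$. Let the
observer map $\Pi$ be a submersion whose differential sends the span of each
microscopic field onto the span of the corresponding primary field. If $\Pi(q)$
is regular, the primary fields satisfy RB1--RB3 near it.
\end{corollary}

\begin{proof}
Independent pairs are integrable by Lemma~\ref{lem:descent}, and dependent
pairs are integrable automatically. Apply Theorem~\ref{thm:bridge}(iii).
\end{proof}

For flow closures this goes beyond the deletions and contractions treated in
Ref.~\cite{TT}. The removed directions need not be elementary transitions, and
they may generate a non-Abelian group.

\subsection{Realizations of rank four}
\label{sec:rankfour}

At $r=4$, a 3-connected faithful system consists of pencils in $\RP^4$ or of
the seven procedures on $\mathcal M_{0,7}$. The following examples show that
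both kinds of pencil system occur in familiar settings, and that connectivity
cannot be dropped. The first two are taken at generic points.

\paragraph{Poincar\'e generators.}
On Minkowski space with signs $\epsilon_\mu$, put $u_\mu=\epsilon_\mu(x^\mu)^2$.
Translations are proportional to $\partial_{u_\mu}$, and
\begin{equation}
 J_{\mu\nu}=x_\mu\partial_\nu-x_\nu\partial_\mu
 =2x_\mu x_\nu\,(\partial_{u_\nu}-\partial_{u_\mu})
 \qquad\text{(no sum)}.
 \label{eq:J}
\end{equation}
The ten directions are constant in the coordinates $u$. They form a faithful
system whose matroid is that of the complete graph $K_5$, with gauge algebra
$\R^6$. So a generating set of a non-Abelian algebra can be closure-faithful.

\paragraph{Conformal generators.}
Realize conformal Minkowski space as the projectivized null cone in $\R^{2,4}$.
Apply Eq.~\eqref{eq:J} to the six ambient coordinates. The cone becomes the
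hyperplane $\sum_Au_A=0$, whose projectivization is $\RP^4$. The fifteen
generators $J_{AB}$ become the pencils with vertices
$[\mathbf e_A-\mathbf e_B]$, where the $\mathbf e_A$ are the standard basis
vectors. These vertices span $\RP^4$. By Eq.~\eqref{eq:pencillift} the gauge
algebra is the non-Abelian algebra $\R\ltimes\R^{10}$.

No rescaling makes these fifteen fields commute. Commuting spanning fields are
constant in suitable coordinates and so have an Abelian gauge algebra, contrary
to the uniqueness in Theorem~\ref{thm:lift}.

\paragraph{A functional modulus.}
On $\R^4$ take
\[
 \partial_z,\qquad\partial_w,\qquad\partial_x+\partial_z+\partial_w,\qquad
 \partial_y+a\,\partial_x\quad\text{for } a=0,\,1,\,-1,\,y,\,\psi(y),
\]
near $y=2$, where $\psi$ is any smooth germ with $\psi(2)=3$. This is a
faithful system with a connected matroid and one planar cocircuit. The
cross-ratios of the five coplanar directions recover the functions $y$ and
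$\psi(y)$. Different germs $\psi$ therefore give inequivalent systems with the
same matroid.

\section{Discussion}

\subsection{What has been proved}

The bridge of Ref.~\cite{TT} is a one-way implication from closure-faithfulness
to rank equality. For flow closures, Theorem~\ref{thm:bridge} gives the exact
condition for rank equality and proves the converse implication under either H
or B2-R. Theorem~\ref{thm:class} lists every realization that satisfies the
earlier hypotheses. In connected systems of rank at least three, arbitrary
functions enter only through planar cocircuits. Without them, the system is a
canonical reduction of commuting procedures by a solvable algebra or by $\fsl$.

\subsection{Limits of the result}

The operational statements depend on FC, which allows the durations in a
composite procedure to depend on the initial state. If the procedures lie in a
Lie group and must be reproduced as group elements, the results apply to the
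left-invariant fields on that group. They do not constrain a closure that is
assigned independently of the flows. Theorems~\ref{thm:class} and
\ref{thm:lift} are statements about line fields and do not depend on this
interpretation.

The classification describes one leaf near a point of constant matroid. Its
parameters may vary from leaf to leaf. Complete invariants are given only for
3-connected pencil systems, and we do not claim that a general block
presentation is unique. The commuting lift is kinematic and supplies no field
equations. Nothing here selects the value four, and the identification of the
leaf with the full observer sector remains a physical input.

\subsection{Relation to web geometry}

A quadrilateral web is pairwise integrable and has a uniform matroid. For such
webs, the alternative in Corollary~\ref{cor:projective} is Damiano's theorem
\cite{Damiano}, and the M\"obius model is his exceptional web. In rank two,
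flatness of all triangles is the classical hexagonality condition. There
Theorem~\ref{thm:lift}, Proposition~\ref{prop:gauge} and the block count of
Section~\ref{sec:threeconn} recover Bol's theorem \cite{BB}. The new content is
the treatment of arbitrary matroids, by means of the lift and of
Proposition~\ref{prop:flat}.

\section{Conclusion}

When operational dependence is generated by flows, closure-faithfulness
together with involutivity reduces to an integrability condition on pairs of
procedures. Under the admissibility assumptions of Ref.~\cite{TT}, this
condition is necessary as well as sufficient for the operational, smooth and
Fisher ranks to agree. Its local solutions have been listed in every rank and
for every pattern of dependencies. With a 3-connected pattern, and apart from
the M\"obius model, the procedures determine a projective geometry on the space
of states in addition to its dimension. The behavior at points where the
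matroid changes, and the global form of the classification, remain open.

\appendix

\section{Three line fields with symmetries}
\label{app:planar}

The following facts are classical in the theory of planar three-webs
\cite{BB}. We include a proof for smooth fields.

\begin{lemma}[Symmetries force flatness]
\label{lem:planar}
Let three pairwise transverse line fields be given near a point $o$ of a
surface. Suppose each of them is preserved by two vector fields independent at
$o$, or by one non-vanishing field tangent to one of the three. Then they have
commuting generators near $o$.
\end{lemma}

\begin{proof}
Choose coordinates centered at $o$ in which the line fields are generated by
$\partial_x$, $\partial_y$ and $\partial_x+a\,\partial_y$. Put
$\varphi=\log|a|$. It suffices to show $\varphi_{xy}=0$. Then $a=a_1(x)a_2(y)$,
and $a_1^{-1}\partial_x$, $a_2\partial_y$ and their sum are commuting
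generators.

A field preserving all three line fields has the form
$\alpha(x)\partial_x+\beta(y)\partial_y$, with
\begin{equation}
 \alpha\varphi_x+\beta\varphi_y=\beta'-\alpha'.
 \label{eq:sym}
\end{equation}
For a non-vanishing tangent symmetry we may assume $\beta=0$ and $\alpha\ne0$.
Then $\varphi_x=-\alpha'/\alpha$, and $\varphi_{xy}=0$.

Given two independent symmetries, some linear combination has
$\alpha\beta\ne0$ at $o$. Reparametrize $x$ and $y$ so that it equals
$\partial_x+\partial_y$. Put $w=x-y$ and $s=(x+y)/2$. Equation~\eqref{eq:sym}
gives $\varphi=\varphi(w)$. A second symmetry has
$\delta=\alpha(x)-\beta(y)\ne0$ at $o$, and Eq.~\eqref{eq:sym} becomes
$\partial_s\delta=-\varphi'(w)\,\delta$. Hence
\[
 \delta=\delta_0(w)\exp\bigl(-s\varphi'(w)\bigr),\qquad\delta_0\ne0 .
\]
Also $0=\delta_{xy}=(\tfrac14\partial_s^2-\partial_w^2)\delta$. After division
by the exponential, the right-hand side is a polynomial in $s$ whose
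$s^2$-coefficient is $-\delta_0(\varphi'')^2$. Therefore $\varphi''=0$, and
$\varphi_{xy}=0$.
\end{proof}

\end{document}
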